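\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\H{\mathcal H}
\def\M{\mathcal M}
\def\Mb{\overline{\mathcal M}}
\def\BB{\mathbf B}
\def\n{\nabla}
\def\la{\lambda}
\def\La{\Lambda}
\def\a{\alpha}
\def\de{\delta}
\def\De{\Delta}
\def\Si{\Sigma}
\def\vp{\varphi}
\def\lan{\langle}
\def\ran{\rangle}
\def\spt{\operatorname{spt}}
\def\reg{\operatorname{reg}}
\def\sing{\operatorname{sing}}
\subjclass{53A07, 49Q15}

\begin{document}
\title[Minimal graphs with bounded 2-dilation]{Tangent cones at infinity of minimal graphs with bounded 2-dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be an entire locally Lipschitz minimal graph in $\R^{n+m}$ whose graphic function has 2-dilation at most $\La$. Ding, Jost and Xin proved that the tangent cones of $M$ at infinity have multiplicity one. They deduced a Liouville theorem and, for $\La<\sqrt2$, a Bernstein theorem in dimensions $n\le7$. We give short proofs of these results. Multiplicity one comes from testing the minimal surface system on the gap between two sheets. The rest follows from a dichotomy that holds for every $\La$: a cone that is a limit of such graphs is either a Lipschitz graph or a stable cylinder whose singular set has dimension $\le n-7$.
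\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bernstein's problem asks when an entire minimal graph over $\R^n$ is a plane. In codimension one it is settled by looking at the graph from far away. A tangent cone at infinity is area-minimizing (Fleming \cite{f}), it splits off the vertical line unless the graph is flat (De Giorgi \cite{dg}), and stability then forces flatness for $n\le7$ (Almgren \cite{al}, Simons \cite{ss}). Bombieri-De Giorgi-Giusti \cite{bdg} found non-flat examples for $n\ge8$.

In higher codimension a minimal graph need not minimize area, and even a Lipschitz one can be a singular cone (Lawson-Osserman \cite{lo}). Let $\la_1\ge\dots\ge\la_n\ge0$ be the singular values of the differential of $u:\R^n\to\R^m$. The product $\la_1\la_2$ is the \emph{2-dilation} of $u$. Wang \cite{w1,w2} proved Bernstein theorems and gradient estimates for area-decreasing maps. Recently Tsai-Wang \cite{tw} calibrated minimal graphs whose 2-dilation is at most $1$ in codimension two, or below a bound depending on the rank of $Du$ in general. Ding-Jost-Xin \cite{djx} allowed an arbitrary bound, and their three main theorems are the subject of this paper.

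Fix $n\ge2$, $m\ge1$ and $\La>0$. Let $\M$ be the set of graphs of locally Lipschitz maps $u:\R^n\to\R^m$ which are stationary as varifolds and satisfy $\la_1\la_2\le\La$ a.e. By a \emph{cylinder} we mean a varifold $\Si\times\R e$, where $\Si$ is an $(n-1)$-dimensional stationary integral cone in $\R^n$ and $e\in\R^m$ is a unit vector. It lies in the $(n+1)$-dimensional subspace $\R^n\times\R e$.

\begin{thm}[{\cite[Theorem 1.1]{djx}}]\label{T1}
Every tangent cone $V$ at infinity of a graph $M\in\M$ has multiplicity one. If a tangent cone of $V$ contains a line perpendicular to $\R^n\times\{0\}$, then that tangent cone is a stable cylinder.
\end{thm}

As in \cite{djx}, stability refers to the regular part. The next result extends the Liouville theorem of Bombieri-De Giorgi-Miranda \cite{bdm}. Balls in $\R^n$ are written $B_r$, and balls in $\R^{n+m}$ are written $\BB_r$.

\begin{thm}[{\cite[Theorem 1.2]{djx}}]\label{T2}
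Let $M\in\M$ be the graph of $u=(u^1,\dots,u^m)$. If
$$\limsup_{r\to\infty}\frac1r\sup_{M\cap\BB_r}u^\a\le0\quad(2\le\a\le m),\qquad\liminf_{r\to\infty}\frac1r\sup_{B_r}u^1<\infty,$$
then $M$ is flat.
\end{thm}

\begin{thm}[{\cite[Theorem 1.3]{djx}}]\label{T3}
Let $\La<\sqrt2$, and suppose that $M\in\M$ is not flat. Then $n\ge8$, and every tangent cone of $M$ at infinity is a multiplicity one cylinder whose singular set has dimension $\le n-7$.
\end{thm}

In \cite{djx} the cone of Theorem \ref{T3} is shown to be \emph{quasi-cylindrical}: up to a null set, it is a union of curves in the vertical fibres over an $(n-1)$-rectifiable set. Cylinders have this property. We derive all three theorems from one statement about the set $\Mb$ of nonzero varifold limits of sequences in $\M$.

\begin{thm}\label{T4}
Let $\La>0$ be arbitrary. Every $V\in\Mb$ has multiplicity one. If $V$ is a cone, then one of the following holds.
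\begin{enumerate}
\item[(i)] $V$ belongs to $\M$ and is the graph of a Lipschitz map.
\item[(ii)] $V$ is a stable cylinder $\Si\times\R e$. Here $\Si$ is a hyperplane if $n\le7$, and $\dim\sing\Si\le n-8$ if $n\ge8$.
\end{enumerate}
\end{thm}

The bound in (ii) supplies, for every $\La$, the dimension estimate left open in \cite[Remark 1.1]{djx}. We do not decide whether $\Si$ is minimizing.

Let us compare the proofs. In \cite{djx}, multiplicity one is obtained by projecting the graphs into $\R^{n+1}$ and estimating the area of the projection sharply, with the help of a matrix perturbation lemma. Our argument in \S4 needs no sharp constant. If the multiplicity exceeded one, two smooth vertical sheets would appear at a suitable scale. The energy of the height function between them is bounded below, and it is also bounded above by the volume of the gap, which tends to zero.

The other two theorems rest in \cite{djx} on stationary indecomposable currents, Neumann-Poincar\'e and Harnack inequalities on their supports, and a maximum principle for singular hypersurfaces. We use none of these. Instead we show in \S5 that the logarithm of the slope, corrected by the $2\times2$ minors of $Du$, is subharmonic wherever the slope is large. The only connectivity we then need is that of $\R^n$.

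Several ingredients are borrowed. The volume estimate of \S3, the use of the slope to prove stability, and Lemma \ref{root2} follow \cite{djx}, with shorter proofs. A flux estimate on a thin region also occurs within the proof of \cite[Lemma 4.2]{djx}. Choosing a base point by a maximal function of the tilt is a standard device from the Lipschitz approximation of varifolds. Lemma \ref{cross} is the slicing argument of Schoen-Simon \cite{sch}, which \cite[Appendix III]{djx} adapts to $\La<\sqrt2$.

\section{Preliminaries}

Points of $\R^n\times\R^m$ are written $X=(x,y)$, and $\pi(X)=x$. We identify functions on a graph $M$ with functions on $\R^n$. The symbol $D$ is the Euclidean derivative, while $\n$ and $\De$ are the gradient and Laplacian of $M$. Integrals over $M$ are taken with respect to $\H^n$. Constants $C$, and those implicit in $O(\cdot)$, depend only on $n,m,\La$.

\subsection{Tangent planes of graphs}
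At a point where $u$ is differentiable, choose orthonormal bases $a_i$ of $\R^n$ and $b_\a$ of $\R^m$ with $Du(a_i)=\la_ib_i$. Set $\la_i=0$ for $i>\min\{n,m\}$. Then
\begin{equation}\label{frame}
\tau_i=\frac{a_i+\la_ib_i}{\sqrt{1+\la_i^2}},\qquad\nu_\a=\frac{b_\a-\la_\a a_\a}{\sqrt{1+\la_\a^2}}
\end{equation}
are orthonormal tangent and normal frames. The \emph{slope} is $v=\prod_i\sqrt{1+\la_i^2}$, so that $d\H^n=v\,dx$. Put $w=1/v$. For $j\ge2$ we have $\la_j^2\le\la_1\la_j\le\La$, and therefore
\begin{equation}\label{sv}
\sqrt{1+\la_1^2}\le v\le C\sqrt{1+\la_1^2},\qquad\la_j\le Cw\quad(j\ge2).
\end{equation}
In particular,
\begin{equation}\label{near}
\tau_1=b_1+O(w),\qquad\tau_i=a_i+O(w),\qquad\nu_\a=b_\a+O(w)\qquad(i,\a\ge2).
\end{equation}

Let $\Gamma$ be the set of $n$-planes that are graphs of linear maps with 2-dilation $\le\La$. By \eqref{near}, each plane in $\overline\Gamma\setminus\Gamma$ has the form $H\times\R e$, with $H$ a hyperplane of $\R^n$ and $e$ a unit vector of $\R^m$. We call such planes \emph{vertical}. The function $w$ is the Jacobian of $\pi$ on the plane. It is continuous on $\overline\Gamma$ and vanishes exactly at the vertical planes.

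\subsection{The Gauss map}
On the regular part of $M$, let $B$ be the second fundamental form. Write $h_{\a,ij}=\lan B(\tau_i,\tau_j),\nu_\a\ran$, with $h_{\a,ij}=0$ for $\a>m$. Put $\xi=\tau_1\wedge\dots\wedge\tau_n$. Let $\xi_{i\a}$ be obtained from $\xi$ by replacing $\tau_i$ with $\nu_\a$, and let $\xi_{i\a,j\beta}$ be obtained by two such replacements. Minimality and the Codazzi equation give the well-known formulas (see \cite{fc,w1})
$$\n_l\xi=\sum_{i,\a}h_{\a,il}\,\xi_{i\a},\qquad\De\xi=-|B|^2\xi+\sum_{l,\,i\ne j,\,\a\ne\beta}h_{\a,il}h_{\beta,jl}\,\xi_{i\a,j\beta}.$$
Pairing them with $a_1\wedge\dots\wedge a_n$, we get $\n_l\log v=\sum_i\la_ih_{i,il}$ and
\begin{equation}\label{logv}
\De\log v=|B|^2+|\n\log v|^2+\sum_{l,\,i\ne j}\la_i\la_j\,(h_{i,jl}h_{j,il}-h_{i,il}h_{j,jl}).
\end{equation}
Let $B'$ denote the collection of the $h_{\a,ij}$ with $\a\ge2$. Every product in the last two sums involves two different normal indices, so it contains an entry of $B'$. Hence
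\begin{equation}\label{err}
\begin{aligned}
\De\xi&=-|B|^2\xi+O(|B||B'|),\\
\De\log v&=|B|^2+|\n\log v|^2+O(|B||B'|).
\end{aligned}
\end{equation}

\subsection{Stationary varifolds}
We write $\mu_V$ for the weight of a stationary integral varifold $V$, and $T$ for its tangent plane. We use freely the monotonicity formula, the compactness theorem, and the local Hausdorff convergence of supports along convergent sequences \cite{a,s}. A \emph{cone} is a dilation invariant varifold. A tangent cone of a cone at $X\ne0$ is translation invariant along $X$. If a fixed vector $\tau$ is tangent to $V$ a.e., then $V$ is translation invariant along $\tau$, as the variation fields $\vp\tau$ show. We also need the following facts.
\begin{enumerate}
\item[(A)] (Allard \cite{a}) Let $V_k\to V$ be stationary and integral, and let a multiplicity one plane be a tangent cone of $V$ at $X$. Then, near $X$ and for large $k$, both $V$ and $V_k$ are smooth submanifolds, and the convergence is smooth.
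\item[(B)] (Federer, Almgren; see \cite{wh}) The points of $V$ at which no tangent cone is translation invariant along a $(d+1)$-dimensional subspace form a set of dimension $\le d$.
\item[(C)] A stationary Lipschitz graph is smooth outside a closed set of dimension $\le n-4$, which is empty if $n\le3$. This follows by dimension reduction from \cite{b,fc}; see \cite[Theorem 3.7]{di}.
\end{enumerate}

By (C), on a bounded part of any $M\in\M$ there are Lipschitz functions $0\le\eta_j\le1$ that vanish near $\sing M$ and satisfy $\eta_j\to1$ a.e. and $\int_M|\n\eta_j|^2\to0$. Suppose that $G\ge0$ is locally bounded on $M$, and smooth and subharmonic on $\reg M$. Take $0\le\vp\in C_c^\infty(\R^{n+m})$. The Caccioppoli inequality $\int\zeta^2|\n G|^2\le4\int G^2|\n\zeta|^2$ with $\zeta=\vp\eta_j$ shows that $G\in W^{1,2}_{\rm loc}(M)$. Integrating by parts against $\vp\eta_j$ and letting $j\to\infty$, we obtain
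\begin{equation}\label{remove}
\int_{\reg M}\vp\,\De G\le\int_MG\operatorname{tr}_TD^2\vp.
\end{equation}

Finally, let $V$ be a cone, let $g$ be a bounded Borel function of the tangent plane, and let $\vp=\vp(r)\in C_c^\infty(\R^{n+m})$ be radial. Then $\operatorname{tr}_TD^2\vp=r^{1-n}(r^{n-1}\vp')'$ on $V$, and $g$ is constant along rays. In polar coordinates this gives
\begin{equation}\label{radial}
\int g\operatorname{tr}_TD^2\vp\,d\mu_V=0.
\end{equation}

\section{Volume estimates and limits of graphs}

\begin{lem}\label{vol}
Let $M\in\M$ be the graph of $u$, and let $f=\lan u-c,z\ran$ with $c,z\in\R^m$ and $|z|=1$. Let $\vp,\psi$ be locally Lipschitz on an open subset of $\R^n$, in which $\vp\psi$ has compact support. Then
\begin{equation}\label{flux}
\int_M\vp\,\lan\n f,\n\psi\ran\le C\int_{\R^n}|\psi||D\vp|\,dx.
\end{equation}
Moreover, for all $x_0\in\R^n$ and $r,R>0$,
\begin{equation}\label{area}
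\begin{aligned}
&\H^n\big(M\cap\{|x-x_0|<r,\ |y-c|<R\}\big)\\
&\qquad\le\omega_nr^n+\frac Cr\int_{B_{2r}(x_0)}\min\{|u-c|,R\}\,dx.
\end{aligned}
\end{equation}
In particular, $\H^n(M\cap\BB_r(X))\le Cr^n$ for every ball.
\end{lem}

\begin{proof}
Stationarity gives $\int_M\lan\n f,\n(\vp\psi)\ran=0$. By \eqref{frame} and \eqref{sv},
$$v\,|\lan\n f,\n\vp\ran|\le\sum_i\frac{v\la_i}{1+\la_i^2}\,|D\vp|\le C|D\vp|.$$
This proves \eqref{flux}. Next,
$$\sum_\a|\n u^\a|^2=\sum_i\frac{\la_i^2}{1+\la_i^2}\ge1-w^2\ge1-w,$$
and $w\,d\H^n=dx$. Apply \eqref{flux} to each $f=u^\a-c^\a$. Let $\psi$ be the truncation of $f$ to $[-R,R]$, and let $\vp$ be a cut-off for $B_r(x_0)$ in $B_{2r}(x_0)$. Summing over $\a$ yields \eqref{area}.
\end{proof}

Thus every sequence in $\M$ subconverges to a stationary integral varifold, whose tangent planes lie in $\overline\Gamma$ a.e. The class $\Mb$ is closed under translations, dilations and nonzero limits, and so it contains all tangent cones of its members. If the graphs $M_k$ of $u_k$ converge to $V$, then
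\begin{equation}\label{proj}
\int\vp\,w\,d\mu_V=\lim_{k\to\infty}\int_{\R^n}\vp(x,u_k(x))\,dx\qquad\text{for }\vp\in C_c(\R^{n+m}).
\end{equation}

\section{Multiplicity one and stable cylinders}

\begin{lem}\label{two}
Let $P_j=H_j\times\R e_j$, $j=1,2$, be vertical planes. Let $y_1,y_2\in\R^m$ and a unit vector $z\in\R^m$ satisfy $\lan z,y_1\ran=\lan z,y_2\ran$ and $\lan z,e_j\ran\ne0$. Then there is no sequence $M_k\in\M$ containing disjoint sheets $S_k^1,S_k^2$ that converge in $C^1$, as graphs, to the discs $(0,y_j)+P_j\cap\BB_1$.
\end{lem}

\begin{proof}
Suppose there is one, and put $f_k=\lan u_k-y_1,z\ran$. Choose orthonormal coordinates $x=(x_1,x')$ in which $H_j=\{x_1=\ell_j(x')\}$ with $\ell_j$ linear. For some $\de>0$ and all large $k$, a piece of $S_k^j$ is parametrized by $x'$ and $t=f_k$, where $|x'|,|t|<\de$. On this piece $x_1=\gamma_k^j(x',t)$, and $\gamma_k^j\to\ell_j(x')$ uniformly.

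Since $\pi$ is injective on $M_k$, the function $\gamma_k^1(x',\cdot)$ is strictly monotone, and $\gamma_k^1(x',t)\ne\gamma_k^2(x',t')$ for all $x',t,t'$. By connectedness, after passing to a subsequence and relabelling, we always have $\gamma_k^1(x',t)<\gamma_k^2(x',t')$. So $\ell_1\le\ell_2$ near $0$, which forces $\ell_1=\ell_2$. Hence the gap
$$\Omega_k=\{|x'|<\de,\ \gamma_k^1(x',0)<x_1<\gamma_k^2(x',0)\}$$
has volume tending to zero.

Let $\psi$ be the truncation of $f_k$ to $[-\de,\de]$ in $\Omega_k$, and let $\psi=0$ elsewhere. It is locally Lipschitz in $\{|x'|<\de\}$, because $f_k$ vanishes on both walls of $\Omega_k$. Fix a nonzero $\vp=\vp(x')\ge0$ in $C^1_c(\{|x'|<\de\})$. By \eqref{flux},
$$\int_{M_k\cap\pi^{-1}(\Omega_k)\cap\{|f_k|<\de\}}\vp\,|\n f_k|^2\le C\de\,\sup|D\vp|\;|\Omega_k|\longrightarrow0.$$
However, for each $x'$, monotonicity shows that one of the half intervals $-\de<t<0$ and $0<t<\de$ of the first sheet lies over $\Omega_k$. On that sheet $|\n f_k|\to|\lan z,e_1\ran|$ uniformly. So the left side has lower limit at least $\de\lan z,e_1\ran^2\int\vp\,dx'>0$, a contradiction.
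\end{proof}

\begin{thm}\label{one}
Every $V\in\Mb$ has multiplicity one.
\end{thm}

\begin{proof}
At almost every point, the tangent cone of $V$ is a plane carrying the multiplicity of that point. So suppose that $\theta P\in\Mb$ for some plane $P$ and integer $\theta\ge2$, and take the least such $\theta$. Let $M_k\to\theta P$. If $P$ were not vertical, \eqref{proj} would give $\theta\int\vp\,dx\le\int\vp\,dx$ for all $0\le\vp\in C_c(\R^n)$. Thus $P=H\times\R e$.

Choose $\varepsilon_k\downarrow0$ with $\int_{M_k\cap\BB_2}|T-P|^2\le\varepsilon_k^2$. By the Vitali covering lemma and Lemma \ref{vol}, the points $X\in M_k\cap\BB_1$ that violate
\begin{equation}\label{tilt}
\int_{M_k\cap\BB_r(X)}|T-P|^2\le\varepsilon_kr^n\qquad\text{for all }0<r\le1
\end{equation}
have measure at most $C\varepsilon_k$. So for large $k$ we can pick $X_k\in M_k\cap\BB_1$ which satisfies \eqref{tilt} and at which $M_k$ has density one. The monotone ratio
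$$\Theta_k(r)=\frac{\H^n(M_k\cap\BB_r(X_k))}{\omega_nr^n}$$
tends to $1$ as $r\to0$, and to $\theta$ as $k\to\infty$ for each fixed $r$. Therefore $r_k=\sup\{r:\Theta_k(r)\le3/2\}$ is positive and tends to zero.

Let $W$ be a subsequential limit of $M_k'=(M_k-X_k)/r_k$. By \eqref{tilt}, its tangent plane is $P$ a.e., so $W$ is translation invariant along $P$. Its density ratios at $0$ are at most $\theta$. Hence $W$ is a finite union of planes parallel to $P$, with multiplicities $\theta_j$ satisfying $\sum\theta_j\le\theta$. One of the planes passes through $0$. The ratios at $0$ are $\le3/2$ for $r<1$ and $\ge3/2$ for $r>1$, so there are at least two planes. Consequently $\theta_j<\theta$. Each $\theta_jP$ is a tangent cone of $W$, and the minimality of $\theta$ gives $\theta_j=1$.

By (A), the $M_k'$ converge smoothly to $W$ on compact sets. If $R_k\to\infty$ slowly enough, then $M_k'/R_k$ contains two disjoint sheets that both converge in $C^1$ to $P\cap\BB_1$. This contradicts Lemma \ref{two} with $y_1=y_2=0$ and $z=e$.
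\end{proof}

By (A), the regular set of $V\in\Mb$ therefore has full measure, and graphs converging to $V$ do so smoothly along it.

\begin{pro}\label{stable}
If a cone $V\in\Mb$ is translation invariant along a unit vector $e\in\R^m$, then it is a stable cylinder $\Si\times\R e$.
\end{pro}

\begin{proof}
Almost every tangent plane contains $e$, so it has the form $H\times\R e$. It also contains the position vector $(x,y)$, whence $y\in\R e$. Thus $V=\Si\times\R e$.

Let $M_k\to V$, and let $\vp\in C_c^\infty(\R^{n+m})$ vanish near $\sing V$. On $\spt\vp$ the convergence is smooth and $w\to0$. By \eqref{near}, the normals $\nu_\a$ with $\a\ge2$ become orthogonal to $\R^n\times\R e$, a subspace that contains $V$. Hence $B'\to0$ uniformly there. Multiplying the second equation of \eqref{err} by $\vp^2$ and integrating, we find
\begin{align*}
\int_{M_k}|B|^2\vp^2&=-\int_{M_k}\big(2\vp\lan\n\vp,\n\log v\ran+\vp^2|\n\log v|^2\big)+o(1)\\
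&\le\int_{M_k}|\n\vp|^2+o(1).
\end{align*}
In the limit this is the stability inequality for $V$.
\end{proof}

\begin{rem}
Theorem \ref{one} and Proposition \ref{stable} already prove Theorem \ref{T1} for tangent cones that split off the vertical line, which is the case treated in \cite[\S4]{djx}. Cones that merely contain such a line are covered in \S6. All estimates are local, so the proofs also apply to limits of graphs defined over balls exhausting $\R^n$.
\end{rem}

\section{A subharmonic function for large slope}

Let $A$ be the orthogonal projection of $\xi$ onto $\bigwedge^{n-2}\R^n\otimes\bigwedge^2\R^m$, and put $J=vA$. Up to sign, the entries of $J$ are the $2\times2$ minors of $Du$. So $|J|^2=\sum_{i<j}\la_i^2\la_j^2\le C$.

\begin{lem}\label{key}
There are $\kappa,\de,L>0$, depending only on $n,m,\La$, such that $F=\log v+\kappa|J|^2$ satisfies
\begin{equation}\label{F}
\De F\ge\de\,(|B|^2+|\n F|^2)\qquad\text{on }\reg M\cap\{F>L\}
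\end{equation}
for every $M\in\M$.
\end{lem}

\begin{proof}
Put $Q^2=|B|^2+|\n\log v|^2$. For $i,\a\ge2$, \eqref{near} shows that $\xi_{i\a}$ is within $O(w)$ of a unit vector of $\bigwedge^{n-2}\R^n\otimes\bigwedge^2\R^m$. Therefore
$$|h_{\a,il}|=|\lan\n_l\xi,\xi_{i\a}\ran|\le|\n A|+Cw|B|\qquad(i,\a\ge2).$$
By symmetry and $h_{\a,11}=-\sum_{i\ge2}h_{\a,ii}$, these entries control all of $B'$. Since $\n A=w(\n J-J\,\n\log v)$, we conclude that
\begin{equation}\label{small}
|B'|\le Cw\,(Q+|\n J|).
\end{equation}
Inserting this into \eqref{err} gives
\begin{equation}\label{first}
\De\log v\ge Q^2-Cw\,(Q^2+|\n J|^2).
\end{equation}

Next, differentiating $A=wJ$ twice gives
$$\De J=v\De A+2\n_{\n\log v}J-(v\De w)J.$$
Here $v\De w=|\n\log v|^2-\De\log v=O(|B|^2)$. By \eqref{err} and \eqref{small},
$$v\De A=-|B|^2J+O(v|B||B'|)=O(Q^2+Q|\n J|).$$
Hence $|\De J|\le C(Q^2+Q|\n J|)$, and so
\begin{equation}\label{second}
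\De|J|^2=2|\n J|^2+2\lan J,\De J\ran\ge|\n J|^2-C_1Q^2
\end{equation}
for some $C_1=C_1(n,m,\La)>0$. With $\kappa=1/(2C_1)$, \eqref{first} and \eqref{second} yield
$$\De F\ge(\tfrac12-Cw)\,Q^2+(\kappa-Cw)\,|\n J|^2.$$
Finally, $|\n F|^2\le C(Q^2+|\n J|^2)$, and $w\le C\exp(-F)$ is small when $F$ is large.
\end{proof}

The function $F$ depends only on the tangent plane and tends to $\infty$ at the vertical planes. Fix a smooth nondecreasing $\rho$ with $\rho=0$ on $(-\infty,L]$ and $\rho=1$ on $[L+1,\infty)$. Define
$$G=\Phi(F),\qquad\Phi(t)=\int_0^t\rho(s)\exp(-\de s/2)\,ds.$$
Then $G$ extends to a bounded continuous function on $\overline\Gamma$.

\begin{lem}\label{int}
\textup{(i)} For $M\in\M$ and $R>0$, we have $\int_{M\cap\BB_R\cap\{F>L+1\}}|B|^2\le CR^{n-2}$.

\textup{(ii)} If $M_k\in\M$ converge to a cone, then $\int_{M_k\cap\BB_R}|\n G|^2\to0$ for every $R$.
\end{lem}

\begin{proof}
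Let $\zeta$ be Lipschitz with compact support in $\reg M$. Multiply \eqref{F} by $\rho(F)\zeta^2$ and integrate by parts. Since $\rho'\ge0$, the Cauchy inequality gives $\int\rho(F)|B|^2\zeta^2\le C\int|\n\zeta|^2$. Take $\zeta=\vp\eta_j$, where $\vp$ is a cut-off for $\BB_R$ in $\BB_{2R}$. Then (i) follows from Lemma \ref{vol} as $j\to\infty$.

Since $0\le\Phi'\le1$ and $\Phi''\ge-\frac\de2\Phi'$, \eqref{F} gives
$$\De G\ge\tfrac\de2\Phi'(F)|\n F|^2\ge\tfrac\de2|\n G|^2\qquad\text{on }\reg M_k.$$
Use \eqref{remove} with a radial $\vp\ge0$ equal to $1$ on $\BB_R$. By varifold convergence, the right side of \eqref{remove} tends to the integral of $G\operatorname{tr}_TD^2\vp$ over the limit cone. This vanishes by \eqref{radial}, which proves (ii).
\end{proof}

\section{Minimal cones arising as limits of graphs}

We treat first cylinders, then cones whose tangent planes are all vertical, and last the remaining cones.

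\begin{lem}\label{cross}
If $V=\Si_0\times\R^{n-2}\times\R e\in\Mb$, where $\Si_0$ is a one-dimensional cone in $\R^2$, then $\Si_0$ is a line.
\end{lem}

\begin{proof}
The cone $\Si_0$ consists of $N$ rays of multiplicity one, whose unit directions sum to zero. Suppose $N\ge3$. Then consecutive rays make an angle less than $\pi$, so the corresponding tangent planes $P_i$ and $P_{i+1}$ of $V$ are distinct. Let $M_k\to V$. Write $x=(x',x'')$ with $x'\in\R^2$, and $y=te+y'$ with $y'\perp e$. For $0<r<1$, put
$$Z_r=\{|x'|\le r,\ |x''|\le1,\ |t|\le1,\ |y'|\le1\}.$$
For large $k$, the set $M_k\cap Z_r$ avoids $\{|y'|=1\}$, and near $\{|x'|=r\}$ it is smoothly close to $V$.

By (C) and Sard's theorem, almost every slice $\{(x'',t)=\text{const}\}$ of $M_k\cap Z_r$ is a smooth compact curve in $\reg M_k$. It has $N$ endpoints, one near each ray. Because $M_k$ is a graph, the slice projects injectively into the disc $\{|x'|\le r\}$. Its arcs are thus disjoint in the disc, and an innermost one joins two consecutive rays.

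Along this arc the tangent plane of $M_k$ moves from near $P_i$ to near $P_{i+1}$. On its way it leaves a fixed small neighbourhood of $P_i$, in which $F>L+1$. So the integral of $|B|$ over the part of the arc in $\{F>L+1\}$ has a positive lower bound independent of $k$ and $r$. The coarea formula and Lemma \ref{int}(i) now give a constant $\beta>0$, independent of $k$ and $r$, with
$$\beta\le\int_{M_k\cap Z_r\cap\{F>L+1\}}|B|\le C\,\H^n(M_k\cap Z_r)^{1/2}.$$
Letting $k\to\infty$ gives $\beta^2\le C\mu_V(Z_r)\le Cr$, which is false for small $r$.
\end{proof}

\begin{pro}\label{regular}
Let $\Si\times\R e\in\Mb$ be a cylinder. If $\Si=\Si_0\times\R^{n-1-l}$ with $\Si_0\subset\R^{l+1}$ and $l\le6$, then $\Si$ is a hyperplane. Consequently $\Si$ is a hyperplane if $n\le7$, and $\dim\sing\Si\le n-8$ if $n\ge8$.
\end{pro}

\begin{proof}
We induct on $l$. The case $l=0$ is trivial, and $l=1$ is Lemma \ref{cross}. Let $2\le l\le6$. Blowing up at a nonzero point of $\Si_0$ gives a cylinder in $\Mb$ with smaller $l$. By induction and (A), $\Si_0$ is therefore smooth away from the origin. It is stable, because its product with a Euclidean space is stable by Proposition \ref{stable}. By Simons' theorem \cite{ss}, a stable minimal hypercone in $\R^{l+1}$ with $2\le l\le6$ that is smooth away from the origin is a hyperplane. The dimension bound follows from (A) and (B).
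\end{proof}

\begin{pro}\label{vertical}
A cone $V\in\Mb$ whose tangent planes are a.e. vertical is a stable cylinder.
\end{pro}

\begin{proof}
A vertical plane containing $(x,y)$ also contains $(0,y)$. So the field $Y=(0,y)$ is tangent to $V$, and $\operatorname{div}_TY=1$. Stationarity with respect to $\vp Y$ gives $\int(\vp+\lan Y,D\vp\ran)\,d\mu_V=0$ for all $\vp\in C^1_c$. This says that $t\int\vp(x,ty)\,d\mu_V$ does not depend on $t>0$. Hence $\mu_V(\{y=0\})=0$, and $\spt V$ is preserved by $(x,y)\mapsto(sx,ty)$ for all $s,t\ge0$. Put
$$E=\{e\in\R^m:|e|=1,\ (0,e)\in\spt V\},\qquad S_e=\{x:(x,e)\in\spt V\}.$$
Each $S_e$ is a cone, and $\spt V\setminus\{y=0\}$ is the union of the sets $S_e\times\R_+e$ over $e\in E$.

By Proposition \ref{stable}, every tangent cone at $(0,e)$ is a cylinder $\Si_e\times\R e$. It follows that $e$ is isolated in $E$. Indeed, if $e_i\to e$ in $E\setminus\{e\}$, then blowing up at the scales $|e_i-e|$ would produce a point outside $\R^n\times\R e$. Therefore $\spt\Si_e=S_e$, and $V$ coincides with $\Si_e\times\R e$ wherever $y/|y|$ is close to $e$.

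If $E\subset\{e,-e\}$, then $V$ lies in $\R^n\times\R e$ and $e$ is tangent to $V$ a.e., so Proposition \ref{stable} finishes the proof. Suppose then that $E$ contains $e$ and $e'\ne\pm e$. Among all such cones, choose $V$ translation invariant along a subspace $U\subset\R^n$ of the largest possible dimension. Write $\Si_e=\Si\times U$ and $\Si_{e'}=\Si'\times U$, with $\Si,\Si'\subset U^\perp=\R^{l+1}$.

If $l\le6$, then $\Si_e$ and $\Si_{e'}$ are hyperplanes by Proposition \ref{regular}. For large $R$, the cone $V$ coincides with vertical planes in the disjoint balls of radius $2$ about $(0,Re)$ and $(0,Re')$. By (A), this contradicts Lemma \ref{two} with $z=(e+e')/|e+e'|$.

If $l\ge7$, we note that $\Si$ and $\Si'$ have no common point $x\ne0$. Otherwise a tangent cone of $V$ at $(x,0)$ would have vertical tangent planes, contain $(0,e)$ and $(0,e')$, and be invariant along $U\oplus\R x$. So the links of $\Si$ and $\Si'$ in $S^l$ are disjoint. Take a closest pair of points on them. At each of the two points, every tangent cone lies in a half-space and is therefore a hyperplane. Both points are regular by Theorem \ref{one} and (A). But by Frankel's second variation argument \cite{fr}, a geodesic of positive length in $S^l$ cannot minimize the distance between two minimal hypersurfaces that are smooth near its ends. This is again a contradiction.
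\end{proof}

\begin{pro}\label{graph}
Let $V\in\Mb$ be a cone whose tangent planes are non-vertical on a set of positive measure. Then $V\in\M$, and $V$ is the graph of a Lipschitz map.
\end{pro}

\begin{proof}
Let the graphs $M_k$ of $u_k$ converge to $V$. The convergence is smooth near some regular point with non-vertical tangent plane. So there are a ball $B_{r_0}(x_0)$ and a number $b\ge L+1$ such that $F\le b$ and $|u_k|\le b$ over this ball for large $k$.

Fix a Lipschitz function of $G$, with values in $[0,1]$, which equals $1$ where $F\le b$ and $0$ where $F\ge b+1$. Call it $\chi_k$ on $M_k$. Where $\chi_k\ne0$, we have $|Du_k|\le K:=\exp(b+1)$ in the operator norm. Thus, for $\Psi\in C^1_c(\R^m)$,
$$\big|D(\chi_k\Psi(u_k))\big|\le K\sup|D\Psi|+|\Psi(u_k)|\,|D\chi_k|.$$
Since $|D\chi_k|\,dx\le|\n\chi_k|\,d\H^n$, Lemmas \ref{vol} and \ref{int}(ii) show that the last term tends to zero in $L^1_{\rm loc}(\R^n)$. By Rellich's theorem, a subsequence of $\chi_k\Psi(u_k)$ converges a.e. to a function with Lipschitz constant at most $K\sup|D\Psi|$.

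Let $0\le\eta\le1$ be a cut-off on $\R^m$ with $\eta=1$ for $|y|\le1$, $\eta=0$ for $|y|\ge2$, and $|D\eta|\le2$. Apply the preceding paragraph, along a diagonal subsequence, to $\Psi=\eta(y/R)$ and $\Psi=y^\a\eta(y/R)$ for all integers $R\ge b$. In the first case the limit equals $1$ on $B_{r_0}(x_0)$. Hence, for a.e. $x$ and all these $R$,
$$\lim_{k\to\infty}\chi_k(x)\,\eta(u_k(x)/R)\ge1-2K|x-x_0|/R.$$
So for a.e. $x$ we have $\chi_k(x)\to1$, and the sequence $u_k(x)$ is bounded. In the second case the limits are $5K$-Lipschitz for every $R$. It follows that $u_k$ converges a.e. to a Lipschitz map $u$.

Now pass to the limit in \eqref{area}, with centre $x$ and $c=u(x)$, and let $R\to\infty$. We obtain $\mu_V(B_r(x)\times\R^m)\le C(1+K)r^n$ for all $x$ and $r$. So $\mu_V$ gives no mass to the part of $V$ over a Lebesgue null set. By the area formula, the set $\{w=0\}$ lies over such a set. Thus $w>0$ holds $\mu_V$-a.e. By \eqref{proj}, the measure $w\mu_V$ is the image of Lebesgue measure under $x\mapsto(x,u(x))$. Therefore $\spt V$ is the graph of $u$. The multiplicity is one by Theorem \ref{one}, and almost all tangent planes lie in $\Gamma$.
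\end{proof}

\begin{proof}[Proof of Theorems \ref{T4} and \ref{T1}]
Theorem \ref{T4} is the combination of Theorem \ref{one} with Propositions \ref{regular}, \ref{vertical} and \ref{graph}. The cones in Theorem \ref{T1} belong to $\Mb$. One that contains a line perpendicular to $\R^n\times\{0\}$ is not a graph, so alternative (ii) applies to it.
\end{proof}

\section{The Liouville and Bernstein theorems}

Suppose that a tangent cone of $M\in\M$ at infinity is a plane. It has multiplicity one, so the monotonicity formula makes $M$ a cone about each of its points. Hence $M$ is flat.

\begin{proof}[Proof of Theorem \ref{T2}]
Choose $r_k\to\infty$ and a constant $K$ such that $\sup_{B_{r_k}}u^1\le Kr_k$ and $M/r_k$ converges to a cone $V$. On $\spt V$ we have $y^\a\le0$ for $\a\ge2$, and $y^1\le K$ whenever $|x|<1$. So $\spt V$ contains no line $\{0\}\times\R e$.

By Theorem \ref{T4}, $V$ is the graph of a homogeneous Lipschitz map $\bar u$. For $\a\ge2$, the function $\bar u^\a$ is a weak solution of a uniformly elliptic equation in divergence form, and it attains its maximum at $0$. Hence it vanishes, by the strong maximum principle \cite[Theorem 8.19]{gt}. Then $\bar u^1$ is a Lipschitz solution of the minimal surface equation. It is smooth by De Giorgi's regularity theorem, and so linear by homogeneity. Thus $V$ is a plane.
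\end{proof}

\begin{lem}\label{root2}
On the regular part of $M\in\M$ we have $\De\log v\ge(1-\La/\sqrt2)\,|B|^2$.
\end{lem}

\begin{proof}
By \eqref{logv} and the formula for $\n\log v$,
$$\De\log v\ge|B|^2+\sum_{l,\,i\ne j}\la_i\la_jh_{i,jl}h_{j,il}.$$
For an ordered pair $i\ne j$, the terms with index multiset $\{i,i,j\}$ add up to
$$2\la_i\la_jh_{i,ij}h_{j,ii}\ge-\tfrac\La{\sqrt2}\,(2h_{i,ij}^2+h_{j,ii}^2).$$
For distinct $i,j,l$, put $(p,q,s)=(h_{i,jl},h_{j,il},h_{l,ij})$. The corresponding terms add up to $2(\la_i\la_jpq+\la_i\la_lps+\la_j\la_lqs)$. At least one of $pq,ps,qs$ is nonnegative, say $qs$. So this sum is at least
$$-2\La|p|(|q|+|s|)\ge-\tfrac\La{\sqrt2}\cdot2(p^2+q^2+s^2).$$
The squares used in the different groups are disjoint parts of $|B|^2$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $V$ be any tangent cone of $M$ at infinity. It is not a plane, since $M$ is not flat. Suppose that $V$ is a Lipschitz graph in $\M$. Then $\log v$ is bounded on $V$. Lemma \ref{root2}, \eqref{remove} and \eqref{radial} give $\int_{\reg V}\vp|B|^2=0$ for every radial $\vp\ge0$ in $C_c^\infty$. By (C), $\reg V$ is connected, so $V$ is a plane. This is a contradiction.

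Hence alternative (ii) of Theorem \ref{T4} holds, and $\Si$ is not a hyperplane. It follows that $n\ge8$ and $\dim\sing V\le n-7$.
\end{proof}

\begin{rem}
If $n\le3$, the cone in alternative (i) is smooth at its vertex by (C). So every $M\in\M$ is then flat, whatever the value of $\La$. For $n=2$ this is \cite[Corollary 1.1]{djx}.
\end{rem}

\end{document}
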